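# The 2d-4d BPS spectrum generator in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the spectrum generator of an $A_{K-1}$ theory of class $\mathcal S$ coupled to canonical surface defects and their interfaces, for every $K$. The input is the pair of spectral networks on the boundary of a sector of phases, and no special locus of the Coulomb branch is required. We prove that these networks determine exactly one generator, and we give a recursion that computes it to all orders. For the minimal networks of lifted theories we obtain closed formulae, which reduce at $K=2$ to those of Longhi.

## 1 Introduction

The BPS degeneracies of a four-dimensional $\mathcal N=2$ theory jump across walls in the Coulomb branch. A phase-ordered product of transformations built from them, the *spectrum generator*, does not [1, 2]. For $A_1$ theories of class $\mathcal S$, Gaiotto, Moore and Neitzke (GMN) computed this product from one triangulation of the ultraviolet curve, without knowing any of its factors [2].

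A surface defect brings two kinds of degeneracies, $\mu$ for solitons and $\omega$ for particles in a fixed vacuum [3]. The generator becomes
$$\mathbf S=\ :\prod_\gamma\mathcal K_\gamma^{\omega}\prod_a\mathcal S_a^{\mu}:\tag{1.1}$$
and it acts on variables $Y_a$ labelled by open paths on the Seiberg–Witten curve. Longhi [4] expressed the transformed variables $\tilde Y_a=\mathbf S\,Y_a$ through the original ones for $A_1$ theories. He left higher rank as an open problem, and raised it again in [5].

Later results in higher rank concern the 4d generator in special situations. GMN computed it for the lifts of the simplest Argyres–Douglas theory [6]. Goncharov and Shen identified it in Fock–Goncharov coordinates [7] (see also [8]), and [5] characterizes it on loci where all central charges align. The later work on defect generators in [9] stays within type $A_1$.

For $K>2$ even the existence of the generator is a problem. The argument of [10] follows the spectral network through every degeneration in a sector of phases. Horn and Möller have made it rigorous for quadratic differentials, leaving $K>2$ open [11].

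This paper proves two results, both for arbitrary $K$.

1. The networks at two phases determine exactly one transformation relating their framed 2d-4d generating functions (Theorem 1). It is computed by an explicit recursion. The networks may be infinite, and nothing is assumed about the phases between them.
2. Under a condition that can be read from the networks, the transformation has a closed form (Theorem 2). For the minimal networks of [6], this gives every $\tilde Y_a$ as a rational function. The case $K=2$ is the result of [4].

To our knowledge, neither was known for $K>2$.

Several ideas are borrowed. Characterizing $\mathbf S$ by its action on framed generating functions goes back to [10], and is also used in [5, 11]. Our main lemma is an elementary form, for branched covers, of the principle that the low-energy Floer cohomology of a Lagrangian is its ordinary cohomology. The order-by-order correction is patterned on bounding cochains [12]. Sheaf-theoretic versions of these two ideas appear in [13, 14]. The role of opposite eigenflags is known from [2, 7].

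Section 2 states and proves the two theorems. Section 3 evaluates the closed formulae, compares them with [4], and factorizes an example that was left unfinished there.

## 2 Spectrum generating functions in arbitrary rank

### 2.1 A brief review of spectral networks

Let $C$ be a Riemann surface with at least one puncture. Let $\pi:\Sigma\to C$ be a smooth $K$-sheeted Seiberg–Witten curve in $T^*C$, whose differential $\lambda$ equals $\lambda_i$ on sheet $i$. We make two assumptions:

- exactly two sheets meet over each branch point;
- the punctures are at infinite distance in every metric $|\lambda_i-\lambda_j|$.

The second holds at full regular punctures with distinct masses, and at irregular punctures where every $\lambda_i-\lambda_j$ has a pole.

Closed charges form the lattice $\Gamma=H_1(\Sigma,\mathbb Z)$. A general charge $a$ is the relative homology class of a path from a lift of $z$ to a lift of $z'$, and its central charge is $Z_a=\int_a\lambda$. Solitons have $z=z'$, while $z\ne z'$ describes an interface.

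We realize $Y_a$ as parallel transport in a rank one local system $L$, which has holonomy $-1$ around ramification points and formal holonomies $Y_\gamma$. The charge determines $Y_a$ up to a sign, which depends on the path and plays the role of the twisting in [3]. Put $V_z=\bigoplus_iL_i(z)$, and let $p_i$ be the projector onto $L_i(z)$. It is the variable of the constant path on sheet $i$. Operators compose from right to left.

Fix phases $\vartheta_1<\vartheta_2<\vartheta_1+\pi$, and an auxiliary phase $\varphi$ at distance less than $\pi/2$ from both. Write
$$e^{-i\varphi}Z_a=h(a)+i\,h^\perp(a),\tag{2.1}$$
and call $h(a)$ the *height* of $a$. All our series in the $Y_a$ have integer coefficients and finitely many terms below any given height. The height of a series is the least height of its terms, and $X\equiv_sX'$ means that $X-X'$ has height greater than $s$. Series in closed charges form a ring $R$.

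The walls of the spectral network $\mathcal W_k$ at phase $\vartheta_k$ carry solitons with $Z_a\in e^{i\vartheta_k}\mathbb R_+$. These have positive height. The framed generating function $F_k(\wp)$ of a path $\wp$ is the transport along the sheets, with a factor $1+\sum\pm\mu(a)Y_a$ inserted at each wall crossing [10]. Points and paths are always generic. We use only three properties.

- **(N1)** The solitons below any given mass occupy finitely many compact wall segments, with finitely many on each.
- **(N2)** Below some positive mass, these are just the initial segments of the three primary walls at each branch point. Each carries its shortest soliton, with the standard coefficient $\pm1$.
- **(N3)** $F_k(\wp)$ depends only on the homotopy class of $\wp$ in $C$.

The two networks are our input. For the existence of spectral networks at a dense set of phases, see [15, 16].

### 2.2 The generator

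Fix closed curves $c$ on $\Sigma$ that form a basis of $\Gamma$ and whose projections avoid the branch points. Given weights $f_c\in R$ with $f_c\equiv_01$, put $f(a)=\prod_cf_c^{\langle c,a\rangle}$. We consider transformations
$$\tilde Y_a=\mathbf S\,Y_a=g(z')\,f(a)\,Y_a\,g(z)^{-1}.\tag{2.2}$$
Here $g(z)\in\operatorname{End}V_z$ satisfies $g\equiv_01$. We also require $g\to1$ at the punctures, meaning that for each $s$ we have $g\equiv_s1$ outside a compact set.

The expectation value of an interface must be the same in the old and the new variables. This is the condition $\mathbf S\,F_2(\wp)=F_1(\wp)$, or
$$F_1(\wp)\,g(z)=g(z')\,F_2^f(\wp)\qquad\text{for all }\wp,\tag{2.3}$$
where $F_2^f$ is $F_2$ with each $Y_a$ replaced by $f(a)Y_a$.

**Theorem 1.**

*(a) Equation (2.3) has exactly one solution $(g,f)$.*

*(b) The solution does not depend on $\varphi$. Every charge in $g-1$ or $f_c-1$ has $\arg Z\in[\vartheta_1,\vartheta_2]$.*

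*(c) For networks at $\vartheta_1<\vartheta_2<\vartheta_3<\vartheta_1+\pi$, the solutions satisfy $\mathbf S_{13}=\mathbf S_{12}\mathbf S_{23}$.*

This solution is the spectrum generator of the sector. Indeed, in [10] an $\mathcal S$-factor conjugates by $1+\mu Y_a$ at an endpoint. A $\mathcal K$-factor multiplies $Y_a$ by a power of $1\pm Y_\gamma$, given by the intersection of $a$ with a compact cycle. Replacing that cycle by a homologous combination of the curves $c$ only changes $g$ by a diagonal factor of compact support. So whenever the product (1.1) is defined, with finitely many factors below each mass, it solves (2.3) and equals our $\mathbf S$.

Conversely, at a given $z$ only finitely many charges occur in $\mathbf S$ below each height. Hence $\mathbf S$ has a unique phase-ordered factorization, from which the degeneracies are read as in [1, 3].

The generator of a half-plane is a special case. If no BPS ray lies within $\delta$ of $\vartheta$ or $\vartheta+\pi$, as in [2, 4], we take $\vartheta_1=\vartheta+\delta$ and $\vartheta_2=\vartheta+\pi-\delta$.

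### 2.3 Local models

The proof starts from the fact that all networks look alike at low height.

Let sheets 1 and 2 meet at a branch point $b$. The three shortest solitons $a_1,a_2,a_3$ have positive height $H(z)$ in three open sectors $S_1,S_2,S_3$. These sectors are separated by curves on which $H=0$. At any phase within $\pi/2$ of $\varphi$, one primary wall lies in each sector.

Gluing $V$ along these walls gives a flat bundle $\mathcal A_b$ near $b$. Moving a wall inside its sector changes the frame by $1\pm Y_{a_k}$ in the swept region. So neither $\mathcal A_b$ nor the heights of its endomorphisms depend on the phase.

The part of $\mathcal A_b$ coming from sheets 1 and 2 is $\Lambda\otimes R$, where $\Lambda=\mathbb Z^2$. The $k$-th wall preserves a vector $\ell_k$, and the frame between two walls consists of their two vectors. We may therefore take
$$\ell_1=(1,0),\qquad\ell_2=(0,1),\qquad\ell_3=(-1,-1).$$
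Let $\mathfrak b_k\subset\operatorname{End}\Lambda$ be the endomorphisms preserving the line of $\ell_k$, and let $\mathfrak n_k\subset\mathfrak b_k$ be the nilpotent ones.

Graded by charges at $b$, the bundle $\operatorname{End}\mathcal A_b$ splits into blocks of three kinds. We write $t$ for the height of a block at $b$.

- **(i)** Blocks $Y_\gamma\operatorname{End}\Lambda$. In $S_k$ the height is $t+H$ on $\mathfrak n_k$, it is $t$ on the rest of $\mathfrak b_k$, and it is $t-H$ otherwise.
- **(ii)** Rank two blocks of charges between a sheet $m\ge3$ and the sheets $1,2$. The forms $\lambda_1-\lambda_m$ and $\lambda_2-\lambda_m$ have the same nonzero value at $b$. So there are real coordinates $(x,y)$ centred at $b$ in which both heights increase with $x$ at a rate bounded below. The coordinates depend only on $m$ and on the orientation of the charges.
- **(iii)** Rank one blocks of charges between sheets $m,m'\ge3$.

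We now make five choices, in this order.

1. Take disjoint discs $D'_b$ that miss the projections of the curves $c$. Make them so small that every soliton met there, other than the $a_k$, keeps its height above a fixed positive number under transport in $\mathcal A_b$. This is possible by (N2).
2. Inside $D'_b$, take the closed hexagon $\Delta$ given in each $\overline{S_k}$ by $H\le r$ and $|h^\perp(a_k)|\le r$. For each coordinate system in (ii), take a thin closed rectangle $\Delta'$ centred at $b$. For some $\tau>0$, the heights exceed $t+2\tau$ on its right end and are below $t-2\tau$ on its left end.
3. Take a disc $D_b$ inside all these sets, on which heights vary by less than $\tau/2$.
4. Take $\varepsilon<\min(r,\tau/2)$ such that all solitons outside the $D_b$, and the transported solitons of item 1, have height greater than $2\varepsilon$. Any smaller $\varepsilon$ will also do.
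5. Cover the complement of the $D'_b$ by a locally finite family of discs that avoid all $\Delta$ and $\Delta'$, and on which central charges vary by less than $\varepsilon$.

Denote the $D'_b$ and the small discs together by $U_\alpha$. The *model* on $U_\alpha$ is $\mathcal A_b$ or $V$, respectively.

By (N3), $F_1$ and $F_2^f$ define flat bundles on $C$. Identify each with the model at one point of $U_\alpha$, and extend the identification by parallel transport. It then differs from the frame of the network by a product of transported wall factors and weights $f_c$.

Let $T_{\alpha\beta}$ and $T^f_{\alpha\beta}$ be the resulting transition functions. If $f\equiv_\varepsilon1$, our choices and (N1) give, in the frames of $V$,
$$T\equiv_\varepsilon T^f\equiv_\varepsilon1,\qquad T,\,T^f\to1\ \text{ at the punctures}.\tag{2.4}$$
If $f$ and $f'=f(1+\eta)$ are both $\equiv_\varepsilon1$, and $\eta\equiv_s0$, then
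$$T^{f'}-T^f\equiv_{s+\varepsilon}\iota(\eta).\tag{2.5}$$
Here $\iota(\eta)$ is the diagonal cocycle that jumps by $\eta_c$ across $c$, on the sheet containing $c$. Equation (2.3) now asks for flat endomorphisms $g_\alpha$ of the models such that
$$T_{\alpha\beta}\,g_\beta=g_\alpha\,T^f_{\alpha\beta}.\tag{2.6}$$

### 2.4 The linearized problem

For real $s$, call $(s,s+\varepsilon]$ the *window*. Let $\mathcal G_s$ be the sheaf of flat endomorphisms of the models that have height greater than $s$ at each point, modulo those of height greater than $s+\varepsilon$. By (2.4), $T$ and $T^f$ glue it in the same way. Let $R_s$ be the corresponding subquotient of $R$.

**Lemma.** *For every $s$ we have $H^0_c(C,\mathcal G_s)=0$, and $\iota:\Gamma\otimes R_s\to H^1_c(C,\mathcal G_s)$ is an isomorphism.*

*Proof.* Call a sheaf acyclic if all its compactly supported cohomology vanishes. By the Künneth formula, a locally constant sheaf on the product of a locally compact space with a half-open interval is acyclic. We remove acyclic pieces from $\mathcal G_s$ until only the diagonal is left.

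*Step 1.* Call a block of kind (i) *critical* if $t$ lies in the window. Restrict such a block to $\Delta$.

Its sections of height greater than $s+\varepsilon$ form the constant sheaves $\mathfrak n_k$ on the sets $\{H>s+\varepsilon-t\}\cap S_k\cap\Delta$. These are acyclic.

Its sections of height greater than $s$ form the kernel of a surjection. The source is the constant sheaf $\operatorname{End}\Lambda$. The target is the sum of the constant sheaves $\operatorname{End}\Lambda/\mathfrak b_k$ on the closed contractible sets $\{H\ge t-s\}\cap S_k\cap\Delta$.

The cohomology of the block is therefore the kernel and cokernel of the map $\operatorname{End}\Lambda\to\mathbb Z^3$ given by
$$X\mapsto(\ell_k\wedge X\ell_k)_k=(X_{21},\ -X_{12},\ X_{21}+X_{22}-X_{11}-X_{12}).\tag{2.7}$$
This map is onto, and its kernel is the scalars. So a critical block modulo scalars is acyclic on $\Delta$.

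*Step 2.* Restrict a block of kind (ii) with $|t-s|\le\tau$ to its rectangle $\Delta'$. On a segment $y=\text{const}$, its sections of height greater than $s$ form a subsheaf of a constant sheaf. The stalks increase with $x$ and vanish at the left end. This subsheaf is an iterated extension of constant sheaves on half-open intervals, so it is acyclic. The same holds with $s+\varepsilon$ in place of $s$. By proper base change, the block is acyclic on $\Delta'$.

*Step 3.* The sheaf $\mathcal G_s$ surjects onto the direct sum of the acyclic sheaves just found. Let $\mathcal G'$ be the kernel, which has the same cohomology as $\mathcal G_s$.

Wall factors act trivially on $\mathcal G'$. Outside the $D_b$ this is because their height exceeds $\varepsilon$. Inside $D_b$, the remaining blocks of kind (ii) vanish, and only scalars remain of the critical blocks. Every other block of kind (i) reduces in $S_k$ to $\mathfrak n_k$ or to $\operatorname{End}\Lambda/\mathfrak b_k$, and the $k$-th wall acts trivially on both. Hence $\mathcal G'=\mathcal D\oplus\mathcal O$ splits into a diagonal and an off-diagonal part.

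*Step 4.* Consider pairs $(z,a)$, where $a$ is a charge between two different unramified points over $z$. They form a surface, mapped to $C$ by a local homeomorphism, on which $h$ has no critical points. Let $B$ be the subset where $h$ lies in the window, with the parts used in Steps 1 and 2 deleted. Then $\mathcal O$ is the direct image with proper supports of a rank one local system on $B$.

By a partition of unity, choose a vector field $\xi$ with $dh(\xi)=1$ that depends only on $z$ and the pair of sheets. Take it parallel to the gradient of $h$ near the punctures, and also for the sheets $1,2$ over $\Delta$. Take it parallel to $\partial_x$ for blocks of kind (ii) over $\Delta'$.

The deleted parts meet the boundaries of $\Delta$ and $\Delta'$ only along sides that are flow lines. So they are unions of flow segments, and $B$ is invariant under the flow within the window. A flow line in $B$ cannot run into a ramification point within the window, since all such lines were deleted. It cannot reach a puncture, since the punctures are at infinite distance. Thus $B$ is the product of its top level set with $(s,s+\varepsilon]$, and $\mathcal O$ is acyclic.

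*Step 5.* The sheaf $\mathcal D$ consists of the sections of $\pi_*R_s$ that agree on sheets 1 and 2 over each $\Delta$. The quotient $\pi_*R_s/\mathcal D$ is locally constant on the sets $\Delta\setminus\{b\}\cong S^1\times(0,1]$ and zero elsewhere, so it is acyclic. Therefore
$$H^*_c(C,\mathcal G_s)\cong H^*_c(\Sigma,R_s).$$
The degree zero part vanishes because $\Sigma$ has no compact component. In degree one, $\iota$ is Poincaré duality. ∎

### 2.5 The recursion and the proof of Theorem 1

**Existence.** Let $s=n\varepsilon$. Suppose we have weights $f\equiv_\varepsilon1$, and flat sections $g_\alpha\equiv_\varepsilon1$ on a locally finite refinement of the cover, equal to $1$ outside a compact set. Suppose also that the error
$$e_{\alpha\beta}=T_{\alpha\beta}\,g_\beta-g_\alpha\,T^f_{\alpha\beta}$$
has height greater than $s$. For $n=1$ this holds with $g=f=1$, by (2.4).

The identity $e_{\alpha\kappa}=T_{\alpha\beta}e_{\beta\kappa}+e_{\alpha\beta}T^f_{\beta\kappa}$ shows that $e$ defines a Čech cocycle of $\mathcal G_s$. Its support is compact, again by (2.4). By the Lemma, after a further refinement,
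$$e=dv+\iota(\eta)\tag{2.8}$$
for some $\eta$ and some compactly supported cochain $v$. Represent them by monomials in the window, and replace
$$g\to g-v,\qquad f\to f(1+\eta).\tag{2.9}$$
By (2.4) and (2.5), the new error has height greater than $s+\varepsilon$.

The weights converge as $n\to\infty$. On each original $U_\alpha$, heights vary by at most a constant. So the local sections of step $n$, transported to one point of $U_\alpha$, agree up to height $n\varepsilon$ minus that constant. They converge to a single flat section, and the limit solves (2.6). Each step has compact support, so $g\to1$ at the punctures. The change back to the frames of the networks is $\equiv_01$, so $g\equiv_01$ there too.

**Solving (2.8).** The proof of the Lemma gives $\eta$ and $v$ explicitly. To integrate a cocycle along a path means to add up its jumps.

1. Integrate the diagonal part of $e$ along a path $a$ on $\Sigma$ that avoids the discs and is closed or joins two punctures. The result is $\sum_c\eta_c\langle c,a\rangle$, and these numbers determine $\eta$.
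2. Integrate $e-\iota(\eta)$ from a puncture to get the diagonal part of $v$.
3. For an off-diagonal coefficient of $v$, integrate $e$ along the flow line of $\xi$, starting where the height equals $s$. Over $\Delta'$, integrate the two coefficients of a block together.
4. In a critical block, rule 3 along the axis of $S_k$ gives $\ell_k\wedge v\ell_k$ at $b$. By (2.7) these three values fix $v$ up to a scalar, which rule 2 supplies. Integrating outward from $b$ gives $v$ on $\Delta$.

**Uniqueness.** Let $(g',f')$ be any solution. Choose $\varepsilon$ so small that $f'\equiv_\varepsilon1$, and let $(g,f)$ be the solution just constructed. Put $v=g'-g$ and $\eta=f'/f-1$.

Let $s_0$ be the infimum of the heights of the $\eta_c$, and of the $v_\alpha$ at all points. It is not $-\infty$, because $v\to0$ at the punctures. Suppose it is finite, and put $s=s_0-\varepsilon/2$. Subtracting the two copies of (2.6) gives
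$$T_{\alpha\beta}v_\beta-v_\alpha T^{f'}_{\alpha\beta}=g_\alpha\,(T^{f'}_{\alpha\beta}-T^f_{\alpha\beta}).$$
In $\mathcal G_s$ this reads $dv=\iota(\eta)$. By the Lemma, $\eta$ vanishes in the window. Then $v$ is a compactly supported section of $\mathcal G_s$, so it vanishes as well. Thus $s_0\ge s+\varepsilon$, a contradiction. One $\varepsilon$ serves for any two solutions, so (a) follows.

**Support.** We claim that, for a large constant $N$, the monomials introduced at step $n$ satisfy $|h^\perp|\le(2n-1)N$.

At $f=1$, the nontrivial monomials of the transition functions are products of transported solitons. Those in the $n$-th window therefore satisfy $|h^\perp|\le N_0n$ for a constant $N_0$. A monomial of $e$ at step $n$ arises in one of three ways:

- it is one of these monomials;
- it comes from a single monomial of an earlier step;
- it is a product of $l\ge2$ monomials of these two kinds, from windows with $n_1+\dots+n_l\le n$.

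A change of chart shifts $h^\perp$ by a bounded amount for each factor. For large $N$, induction gives $|h^\perp|\le(2n-2)N+N_1$ in all three cases, with $N_1$ independent of $n$ and $N$. Rules 1–4 also shift $h^\perp$ by a bounded amount, because the gradient flow and the transport of closed charges preserve it. This proves the claim.

It follows that $|h^\perp|\le\text{const}\cdot h$ on all charges in $g-1$ and $f-1$. So the same series solve the problem for all phases near $\varphi$. By uniqueness the solution is locally constant in $\varphi$, hence constant. Its charges then have positive height for every allowed $\varphi$, which proves (b).

Finally, $\mathbf S_{12}\mathbf S_{23}$ has the form (2.2) and sends $F_3$ to $F_1$. So (c) follows from (a). ∎

### 2.6 Closed formulae

For a set $I$ of sheets at $z$, write $V_I=\bigoplus_{i\in I}L_i$ and $p_I=\sum_{i\in I}p_i$. Put $\tilde L_i=gL_i$, $\tilde V_I=gV_I$ and $\tilde p_I=\mathbf S\,p_I$. Let $dh_i=\operatorname{Re}(e^{-i\varphi}\lambda_i)$.

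Call $I$ *visible* if there is an infinite path $\rho$ from $z$ with the following two properties, the sheets being continued along $\rho$.

- **(V1)** No wall of $\mathcal W_1$ crossed by $\rho$ carries a soliton from $I$ to $I^c$. No wall of $\mathcal W_2$ crossed by $\rho$ carries one from $I^c$ to $I$.
- **(V2)** $\int_\rho\min_{i\in I,\,j\notin I}(dh_j-dh_i)=+\infty$.

The path may run into a puncture or wind forever around a loop. When $\mathcal W_2$ is $\mathcal W_1$ with its solitons reversed, the two halves of (V1) coincide. Let $\rho_t$ be the part of $\rho$ up to time $t$.

**Theorem 2.** *If $I$ is visible, then the limit*
$$\Pi_I=\lim_{t\to\infty}F_1(\rho_t)^{-1}\,p_I\,F_1(\rho_t)\tag{2.10}$$
*exists, and its kernel is $\tilde V_{I^c}$. If both $I$ and $I^c$ are visible, then*
$$\tilde p_I=(\Pi_I+\Pi_{I^c})^{-1}\,\Pi_I.\tag{2.11}$$

*Proof.* Since $g\equiv_01$, the space $\tilde V_{I^c}$ at $\rho(t)$ is the graph of a map $X_t:V_{I^c}\to V_I$ of positive height. By (V1), $F_2^f(\rho_t)$ preserves $V_{I^c}$. So by (2.3), $F_1(\rho_t)$ sends the graph of $X_0$ to the graph of $X_t$.

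Also by (V1), $F_1(\rho_t)$ is block triangular on $V_I\oplus V_{I^c}$. Hence
$$F_1(\rho_t)=\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad X_0=A^{-1}X_tD-A^{-1}B.$$
Wall factors do not lower heights. So the height of $A^{-1}X_tD$ is at least the integral in (V2) up to time $t$, and $A^{-1}B\to-X_0$. Therefore $\Pi_I=p_I-X_0$, whose kernel is the graph of $X_0$.

If $I^c$ is also visible, then $\Pi_I+\Pi_{I^c}\equiv_01$ is invertible. The right side of (2.11) vanishes on $\ker\Pi_I=\tilde V_{I^c}$, and it is the identity on $\ker\Pi_{I^c}=\tilde V_I$. ∎

The projectors determine the other variables. Suppose $\wp$ crosses at most one wall of $\mathcal W_2$, and let $a$ be its lift to sheet $i$. Then $Y_a=p_iF_2(\wp)p_i$, so
$$\tilde Y_a=\tilde p_i(z')\,F_1(\wp)\,\tilde p_i(z).\tag{2.12}$$
For a locally finite network, products of these expressions give $\tilde Y_a$ for all soliton, interface and closed charges.

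## 3 Evaluating the generator

In this section $\mathbf S$ is the generator of a half-plane, and $\varphi=\vartheta+\pi/2$. We assume that $\mathcal W_\vartheta$ is locally finite. We also assume that, on the regions and paths used below, $\mathcal W_1$ and $\mathcal W_2$ are isotopic to $\mathcal W_\vartheta$ and to its reversal. For $K=2$ this is the local constancy of the triangulation used in [2, 4].

### 3.1 A defect in a strip

Near a regular puncture we have $\lambda_i\approx m_i\,d\zeta/\zeta$. Number the sheets so that $\operatorname{Re}(e^{-i\vartheta}m_i)$ is strictly increasing, which is possible for generic $\vartheta$.

A wall with a soliton from $j$ to $i$ flows inward exactly when $j>i$, and joints of such walls create only walls of the same kind. So every wall near the puncture is of this kind. On a small counterclockwise circle, $dh_j-dh_i>0$ for $j>i$. Winding around this circle therefore makes each set $\{1,\dots,r\}$ visible, from any $z$ that can reach the circle without crossing a wall.

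The monodromy $M$ of $F_1$ around this loop is upper triangular, with monomials $t_i$ on the diagonal. Its left eigenvectors $u_i$ have components $u_{ik}=0$ for $k<i$, $u_{ii}=1$, and
$$u_{ik}=\sum_{i=i_0<i_1<\dots<i_n=k}\ \prod_{l=1}^n\frac{M_{i_{l-1}i_l}}{t_i-t_{i_l}}\qquad(k>i).\tag{3.1}$$
The limit (2.10) is a projector onto $V_{\{1,\dots,r\}}$ that commutes with $M$. So its kernel is cut out by $u_1,\dots,u_r$.

Call a region of the network a *strip* if it has two ends at which the sheets are ordered oppositely. The monodromy at the second end is lower triangular. Its left eigenvectors $w_i$ are given by (3.1) with decreasing chains.

Let $A_r$ be the matrix with rows $u_1,\dots,u_r,w_{r+1},\dots,w_K$. By Theorem 2, it sends $\tilde V_{\{1,\dots,r\}}$ and $\tilde V_{\{r+1,\dots,K\}}$ to the corresponding coordinate subspaces. Hence
$$\boxed{\ \tilde p_1+\dots+\tilde p_r=A_r^{-1}\,(p_1+\dots+p_r)\,A_r\ }\tag{3.2}$$
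The new denominators are the $K-1$ functions $\Xi_r=\det A_r$. For $K=3$ they are
$$\Xi_1=1-u_{12}w_{21}+u_{13}(w_{21}w_{32}-w_{31}),\qquad \Xi_2=1-u_{23}w_{32}+w_{31}(u_{12}u_{23}-u_{13}).$$

For $K=2$ we can compare with [4]. There the ends are called $a,b$, and the third vertex of the triangle is $c$. The conjugate sections $\tilde s_a,\tilde s_b$ are written through sums $\Sigma_a,\Sigma_b$ and monodromy eigenvalues $\mu_a,\mu_b$. They span the kernels of $u_1$ and $w_2$. In the basis $(s_b\wedge s_c)s_a$, $(s_c\wedge s_a)s_b$, this gives
$$u_{12}=-\frac{\Sigma_a}{1-\mu_a^2},\qquad w_{21}=\frac{\Sigma_b}{1-\mu_b^2}-1.$$
Equation (3.2) becomes
$$\tilde p_1=\frac1{\Xi_1}\begin{pmatrix}1&u_{12}\\-w_{21}&-u_{12}w_{21}\end{pmatrix},\qquad
\Xi_1=\frac{\Sigma_a\Sigma_b-\Sigma_a(1-\mu_b^2)+(1-\mu_a^2)(1-\mu_b^2)}{(1-\mu_a^2)(1-\mu_b^2)}.$$
The numerator is the function $\Xi$ of [4]. The four entries reproduce the formulae for $\tilde{\mathcal Y}_{\gamma_{ii}}$ given there, up to the labelling of sheets and the twisting signs.

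### 3.2 Lifted theories

In the lifted theories of [6], the walls bunch into *cables* that follow an $A_1$ network. Each triangle of a *minimal* network contains $K(K-1)/2$ branch points. Each branch point sends one wall into each of three cables, and no secondary walls are created. Crossing a cable gives a product of elementary unipotent matrices along a reduced word for the longest permutation [6, §4.1].

Suppose that $\mathcal W_\vartheta$ has this form outside small discs around the regular punctures. For $K=2$ this is just the network of a WKB triangulation. We show that every $\tilde Y_a$ is then an explicit rational function.

The regions between cables are strips, possibly with irregular ends. At an irregular end, let $\rho$ cross the cables that end there, in the direction in which the heights of their solitons decrease. Then let it run into the puncture along a ray free of walls. This path satisfies (V1) and (V2). If $U$ is the product of the wall factors crossed, then $\Pi_I=U^{-1}p_IU$. So (3.2) holds with the rows of $U$ in place of the eigenvectors.

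We now know the lines $\tilde L_i$ on both sides of each cable. Consider the image under $\mathbf S$ of the product of the $\mathcal W_2$ wall factors in that cable. By (2.3), it is the unipotent triangular operator that carries the lines on the far side, transported by $F_1$, to those on the near side. This determines it uniquely.

A factorization along a reduced word with nonzero parameters is unique, and the parameters are ratios of products of minors [17]. So we obtain $\tilde Y_a$ for every wall of the cable.

Walls that cross without creating new ones have commuting factors. Each of these operators is therefore transported along its whole wall by $F_1$. Applying them gives the lines $\tilde L_i$ in all remaining regions, and (2.12) gives all the $\tilde Y_a$.

On closed charges this is the 4d generator studied in [6, 7]. The action on soliton and interface charges is the new part. For example, in the lift of the $N=1$ Argyres–Douglas theory, one of the two paths crosses a single cable and the other crosses none. Then (3.2) reduces to $\tilde p_i=U^{-1}p_iU$ for every $K$.

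### 3.3 The $\mathbb{CP}^1$ sigma model

As a check, take $\lambda^2=(z+m^2)\,dz^2/z^2$, with the defect in the strip that joins the two punctures. The generator for this region was left unfactorized in [4].

One wall ends at the regular puncture. Let $x:L_2\to L_1$ be its signed soliton, and choose a basis in which $x=E_{12}$. With $q=t_2/t_1$ we have
$$M=t_1\begin{pmatrix}1&1\\0&q\end{pmatrix},\qquad u_{12}=\frac1{1-q}.$$
The path to the irregular puncture crosses one wall, beyond which $L_1$ is replaced by $ML_2$. The signed soliton of this wall is thus $y=-qE_{21}$, and $w_{21}=-q$. Hence $\tilde L_1$ is spanned by $(1,q)$, and $\tilde L_2$ by $(-1,1-q)$.

All closed charges are flavor charges. So $\mathbf S$ acts at $z$ by conjugation with a matrix $G$ whose columns span these two lines. Reversing the first wall replaces $E_{12}$ by $-E_{21}$, and (2.3) for the loop becomes
$$\begin{pmatrix}1&1\\0&q\end{pmatrix}G=G\begin{pmatrix}1&0\\-q&q\end{pmatrix}.$$
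This fixes $G$ up to a scalar:
$$G=\begin{pmatrix}1&-1\\q&1-q\end{pmatrix}=(1-y)(1-x)=\prod_{n\ge0}(1-q^nx)\ \begin{pmatrix}(1-q)^{-1}&0\\0&1-q\end{pmatrix}\ \prod_{n\ge0}(1-q^ny).$$

The two factorizations correspond to the two possible orders of the phases of $x$ and $y$. The first contains two solitons. The second contains two infinite towers of solitons and one particle in each vacuum. These are the known spectra at strong and weak coupling [3, §8.2].

The expressions given for this region in [4] differ from ours. They combine a sum over three turns around the puncture with the monodromy eigenvalue of a single turn.

## 4 Conclusions

We have shown that the spectral networks bounding a sector determine a unique 2d-4d spectrum generator, in any rank. The recursion (2.8)–(2.9) computes it without reference to the BPS states inside the sector. For minimal networks, equations (3.2) and (2.12), together with the factorization of the cables, give it in closed form.

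Several questions remain open. For a general network we have a recursion but no closed formula. We have not proved that $\mathbf S$ preserves the Poisson bracket, or that it is constant as the Coulomb vacuum varies, although both are expected from [1, 10]. Our assumptions also exclude punctures at which some $\lambda_i-\lambda_j$ is regular, and treating them would require a new local model. Finally, it would be interesting to extend the Lemma to the generator that keeps track of spin.

## References

[1] M. Kontsevich and Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.

[2] D. Gaiotto, G. W. Moore and A. Neitzke, *Wall-crossing, Hitchin systems, and the WKB approximation*, arXiv:0907.3987.

[3] D. Gaiotto, G. W. Moore and A. Neitzke, *Wall-crossing in coupled 2d-4d systems*, arXiv:1103.2598.

[4] P. Longhi, *The BPS spectrum generator in 2d-4d systems*, arXiv:1205.2512.

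[5] P. Longhi, *Wall-crossing invariants from spectral networks*, arXiv:1611.00150.

[6] D. Gaiotto, G. W. Moore and A. Neitzke, *Spectral networks and snakes*, arXiv:1209.0866.

[7] A. Goncharov and L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, arXiv:1602.06479.

[8] D. Weng, *F-polynomials of Donaldson–Thomas transformations*, arXiv:2303.03466.

[9] M. Fluder and P. Longhi, *An infrared bootstrap of the Schur index with surface defects*, arXiv:1905.02724.

[10] D. Gaiotto, G. W. Moore and A. Neitzke, *Spectral networks*, arXiv:1204.4824.

[11] J. Horn and M. Möller, *Wall-crossing formulas via spectral networks*, arXiv:2508.07727.

[12] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/International Press, 2009.

[13] S. Guillermou, *Quantization of conic Lagrangian submanifolds of cotangent bundles*, arXiv:1212.5818.

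[14] Y. Ike and T. Kuwagaki, *Microlocal categories over Novikov rings*, arXiv:2307.01561.

[15] T. Kuwagaki, *On the generic existence of WKB spectral networks/Stokes graphs*, arXiv:2408.05399.

[16] R. Casals and Y. J. Nho, *Spectral networks and Betti Lagrangians*, arXiv:2504.08144.

[17] A. Berenstein, S. Fomin and A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. **122** (1996) 49–149.
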